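\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bits}{\{0,1\}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremUN}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Approximate Judgement Aggregation:\\ Sharp Bounds and Correlated Voters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nehama proved that, for agendas whose conclusions are conjunctions or xors of premises, a $\delta$-consistent and $\delta$-independent aggregation mechanism is $\epsilon$-close to a consistent and independent one. For $n$ independent uniform voters and $m$ issues, his $\delta$ is roughly $n^{-2}(\epsilon/m)^{m^2+m-1}$. Later work removed the dependence on $n$ and covered all agendas, with tower-type bounds and still for independent voters.

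We show that the right value is $\delta=(\epsilon/\log m)^{\Theta(m)}$. For arbitrary truth-functional agendas with $k$ premises and conclusions of arity $w$ we prove the distance bound $O(k\delta^{1/w})$. Neither bound needs independent voters: the opinions on each premise may form a weakly dependent Markov random field. This includes the Ising model at every temperature above the critical one, and the theorem fails at every temperature below it. A polynomial bound remains when the premises are correlated as well.

In contrast, the extension to all agendas is false for weakly dependent voters. For an agenda with four issues we construct independent mechanisms whose inconsistency tends to zero and which stay $\frac1{10}$-far from every consistent and independent mechanism.
\end{abstract}
\noindent{\bf Keywords:} approximate aggregation, truth-functional agendas, correlated voters, approximate polymorphisms, Ising model

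\section{Introduction}
\subsection{Judgement Aggregation}
A panel has agreed to fund a project exactly when it is both feasible and new. A third of the panel finds it feasible and new, a third finds it only feasible, and a third finds it only new. Voting by majority on each question, the panel declares the project feasible, declares it new, and refuses to fund it. This is the doctrinal paradox \cite{KS}.

A mechanism is \emph{independent} if it decides each issue from the votes on that issue alone. It is \emph{consistent} if its decisions always obey the rule that ties the issues together. We call it {\bf exact} if it is both. For our panel, an exact mechanism either rejects one of the premises whatever the votes are, or gives all the power to an oligarchy.

\subsection{Approximate Judgement Aggregation}
Nehama \cite{N} asked whether anything is gained by letting the two requirements fail with a small probability $\delta$. He proved that nothing is gained when every conclusion is a conjunction or a xor of premises. We consider two questions about this theorem. How small does $\delta$ really have to be? And what happens when the members of the panel talk to each other, so that their opinions are correlated? The following is a special case of our results.

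\begin{theoremUN}
Consider an agenda with $m$ issues whose conclusions are conjunctions or xors of premises. Suppose that the votes on different premises are independent, and that the votes on each premise are weakly dependent. If $\delta\le(\epsilon/C\log m)^m$, then every $\delta$-consistent and $\delta$-independent mechanism is $\epsilon$-close to an exact one. The constant $C$ does not depend on the agenda or on the number of voters.
\end{theoremUN}

Up to the constants in the base and the exponent this cannot be improved, even for independent uniform voters. We also treat arbitrary conclusions and correlated premises. One would like a single theorem for all agendas and all weakly dependent voters, and we prove that there is none.

\subsection{Techniques}
We write a weakly dependent distribution as a mixture of uniform distributions on subcubes, in a way that preserves its log-Sobolev inequality. This makes Fourier analysis available locally. With it we prove that the aggregated value of each conclusion is either almost constant or comes from a dictatorship, an oligarchy or a parity. The conclusions are then repaired together, and the factor $\log m$ comes from a hitting set problem.

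Sections~2 and~3 give the model and examples. Sections~4 and~5 discuss earlier work and property testing. Section~6 states the results, Section~7 outlines the proof of the main theorem, and Section~8 lists open questions. Full proofs are in the appendices.

\section{The Model}
We follow \cite{N}. An {\bf agenda} is a set $\X\subseteq\bits^m$ of consistent opinions. A {\bf profile} is a matrix $X\in\X^n$, with a row $X_i$ for each voter and a column $X^j$ for each issue. A {\bf mechanism} is a map $F:\X^n\to\bits^m$. It is {\bf consistent} if its values lie in $\X$, and {\bf independent} if $F(X)=(f^1(X^1),\dots,f^m(X^m))$.

A {\bf culture} is a distribution $\mu$ on $\X^n$; the uniform one is the \emph{impartial culture}. For $X\sim\mu$ put
\[
d(F,G)=\Pr[F(X)\ne G(X)],\qquad IC(F)=\Pr[F(X)\notin\X],\qquad DI(F)=\max_j\Pr[F(X)^j\ne F(Y)^j],
\]
where in the last expression $Y$ is drawn from $\mu$ conditioned on $Y^j=X^j$. We say that $F$ is $\delta$-consistent if $IC(F)\le\delta$, and $\delta$-independent if $DI(F)\le\delta$.

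\subsection{Weak Dependence}
\begin{definition}
Let $\Sigma\subseteq\bits^\ell$. A distribution $\mu$ with full support on $\Sigma^n$ is {\bf $(\alpha,\Delta,K)$-weakly dependent} if the following hold.
\begin{itemize}
\item[(W1)] $\mu(X_i=a\mid X_{-i})\ge\alpha$ for every voter $i$, every $a\in\Sigma$ and every $X_{-i}$.
\item[(W2)] There is a graph on the voters, of maximum degree at most $\Delta$, such that this conditional probability depends only on the opinions of the neighbours of $i$.
\item[(W3)] Under $\mu$, and under $\mu$ conditioned on the values of any set of bits $X_i^j$, every real function $\varphi$ satisfies the log-Sobolev inequality
$\Ent(\varphi^2)\le K\sum_i\E\Var(\varphi\mid X_{-i})$.
\end{itemize}
\end{definition}
Here $\Ent(p)=\E[p\ln p]-\E p\ln\E p$. These are the assumptions under which Koehler, Lifshitz, Minzer and Mossel \cite{KLMM} study correlated voters, except that we also require the inequality after conditioning. Throughout, $C$ and $c$ denote positive constants that depend only on $(\alpha,\Delta,K)$ and may change from line to line.

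\subsection{Binary Functions}
Let $u$ be a binary function of the votes. Voter $i$ is \emph{pivotal} if $u$ is non-constant as a function of $X_i$ when $X_{-i}$ is fixed. The {\bf influence} $I_i(u)$ is the probability of this event. By (W1), $u$ takes each value with probability at least $\alpha I_i(u)$. We write $P_i^v(u)$ for the probability that $u=v$ and $i$ is not pivotal. For a coalition $R$ let
\[V_R(u)=\E\Var(u\mid X_{R^c}).\]
The distance from $u$ to the nearest binary function that ignores $R$ lies between $V_R(u)$ and $2V_R(u)$.

The {\bf oligarchy} of a coalition $S$ is $\bigwedge_{i\in S}x_i$, and its {\bf parity} is $\chi_S=\bigoplus_{i\in S}x_i$. A function on $\bits^n$ is {\bf basic} if it is non-constant and is, up to negation, a parity or the indicator of a subcube.

\section{Agenda and Culture Examples}
\subsection{Truth-Functional Agendas}
In a {\bf truth-functional agenda} the first $k$ issues are free \emph{premises}, and every other issue is a \emph{conclusion}, given by a function $\Phi$ of the premises. The \emph{arity} of $\Phi$ is the number of premises on which it depends. The words ``conjunction'' and ``xor'' always allow negated inputs and output. We identify $\X$ with $\bits^k$, so (W3) concerns conditioning on premises only. A culture has {\bf independent premises} if the columns $X^1,\dots,X^k$ are independent.

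Let $IC_*(F)\le IC(F)$ be the largest probability with which $F$ violates any single conclusion. Premise functions $(g^j)$ are {\bf compatible} with $\Phi$ if $\Phi(g^1(X^1),\dots,g^k(X^k))$ is a function of the column $(\Phi(X_i))_{i\le n}$. Functions that are compatible with all conclusions define an exact mechanism $G$, and for every independent $F$,
\begin{equation}\label{eq:dist}
d(F,G)\le IC(F)+\sum_{j\le k}d(f^j,g^j).
\end{equation}

\subsection{Cultures}\label{sec:cultures}
Independent voters who hold each opinion with probability at least $\alpha$ are weakly dependent, with $\Delta=0$ and $K=K(\alpha)$. They need not be identically distributed.

In the {\bf Ising model} the voters are the points of a box in $\Z^d$, $d\ge2$, and $\mu(x)\propto\exp(\beta\sum_{i\sim i'}\sigma_i\sigma_{i'})$ with $\sigma_i=2x_i-1$. For $0\le\beta<\beta_c(d)$ it is weakly dependent, with parameters that do not depend on the box. Indeed, conditioning gives an Ising model on a subgraph with bounded external fields. Bauerschmidt and Dagallier \cite[Theorem 1.1]{BD} bound the log-Sobolev constant, for every field, in terms of the zero-field susceptibility. The susceptibility is monotone in the graph and is finite on $\Z^d$ for $\beta<\beta_c$ \cite{ABF}.

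\section{Motivation \& Known Results}
Exact mechanisms for truth-functional agendas were studied by Dokow and Holzman \cite{DH}. The main theorem of \cite{N} treats conjunction and xor conclusions under the impartial culture, with $\delta=n^{-2}(\epsilon/O(m))^{m^2+m-1}$. Filmus, Lifshitz, Minzer and Mossel \cite{FLMM} removed the dependence on $n$ for a single conjunction, with bounds that are quasi-polynomial at best. Chase, Filmus, Minzer, Mossel and Saurabh \cite{CFMMS} removed it for an arbitrary single conclusion. The most general published result we know is due to Alekseev and Filmus.

\begin{theoremUN}[\cite{AF}]
Fix an agenda and a full-support distribution on it, from which the voters draw their opinions independently. For every $\epsilon>0$ there is $\delta>0$, independent of $n$, such that every independent $\delta$-consistent mechanism is $\epsilon$-close to an exact one.
\end{theoremUN}

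Their dependence of $\delta$ on $\epsilon$ is of tower type. All these results assume independent voters. For correlated voters, Koehler and Mossel \cite{KM} found a phase transition in Arrow's theorem, and \cite{KLMM} proved analogues of the KKL and Talagrand inequalities.

\section{Connection to Property Testing}
A single conclusion is a test that makes one query to each function. Let $x$ and $y$ be independent strings, each weakly dependent. By Theorem~\ref{thm:main}, if $f(x)\wedge g(y)=h(x\wedge y)$ with probability $1-\delta$, then $(f,g,h)$ is $O(\sqrt\delta)$-close to a triple that always passes. With $\oplus$ in place of $\wedge$ the distance is $O(\delta)$. So the linearity test \cite{BLR} and the AND test \cite{FLMM} remain sound when their queries come from, say, a high-temperature Ising model.

\section{Main Results}
\begin{theorem}\label{thm:main}
Let $\X$ be a truth-functional agenda with $m$ issues and $k$ premises, in which every conclusion that is not a xor has arity at most $w$, where $w\ge1$. Let the culture have independent premises, each of them $(\alpha,\Delta,K)$-weakly dependent. For every independent mechanism $F$ there is an exact mechanism $G$ such that
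\begin{itemize}
\item[(a)] $d(F,G)\le IC(F)+C\,k\,IC_*(F)^{1/w}$.
\end{itemize}
If every conclusion is a conjunction or a xor, there is also an exact $G$ such that
\begin{itemize}
\item[(b)] $d(F,G)\le IC(F)+C\,\dfrac{m\ln(2w)}{w}\,IC_*(F)^{1/w}$.
\end{itemize}
\end{theorem}

For the impartial culture $C$ is an absolute constant. Taking $w=m$ in (b) gives the improved form of Nehama's theorem.

\begin{corollary}\label{cor:main}
In the setting of Theorem~\ref{thm:main}(b), let $m\ge2$ and $0<\epsilon\le1$. Every mechanism with $IC(F),DI(F)\le\big(\frac{\epsilon}{C\log m}\big)^m$ is $\epsilon$-close to an exact mechanism.
\end{corollary}

\begin{proposition}\label{prop:lower}
Under the impartial culture, the following are attained by agendas whose conclusions are conjunctions and by independent mechanisms $F$.
\begin{itemize}
\item[(a)] For $k\ge2w\ge4$ and any power of two $a\le1/k$: there are $k$ premises, all arities are $w$, $IC_*(F)=a^w$, $IC(F)\le k(4a)^w$, and $F$ is $ka/10$-far from every exact mechanism.
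\item[(b)] For $m\ge14$ and $0<\epsilon\le1/8$: there are $m$ issues, $IC(F)\le\big(\frac{C\epsilon}{\log m}\big)^{m/8}$, and $F$ is $\epsilon$-far from every exact mechanism.
\end{itemize}
\end{proposition}

Thus the term $k\,IC_*^{1/w}$ is optimal up to a constant factor, and the best $\delta$ in Nehama's theorem is $(\epsilon/\log m)^{\Theta(m)}$ for small $\epsilon$. Next we drop the independence of the premises.

\begin{theorem}\label{thm:dep}
For every truth-functional agenda, every $(\alpha,\Delta,K)$-weakly dependent culture and every mechanism $F$, there is an exact $G$ with $d(F,G)\le C\,(IC(F)+m\,DI(F))^{c}$.
\end{theorem}

Neither weak dependence nor truth-functionality can be omitted.

\begin{theorem}\label{thm:neg}~
\begin{itemize}
\item[(a)] Let the two premises of $\langle A,B,A\wedge B\rangle$ be independent Ising models with $\beta>\beta_c(d)$. On suitable boxes there are independent mechanisms with $IC\to0$ whose distance from the exact mechanisms stays bounded away from $0$.
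\item[(b)] Let $\X=\bits^4\setminus\{1111\}$. There are $\alpha,\Delta,K$ such that for every $\delta>0$, some $(\alpha,\Delta,K)$-weakly dependent culture admits an independent mechanism with $IC\le\delta$ that is $\frac1{10}$-far from every exact mechanism.
\end{itemize}
\end{theorem}

Nehama asked whether there is an agenda for which relaxing the constraints produces essentially new mechanisms. By \cite{AF} the answer is no for i.i.d.\ voters. By (b) it is yes for weakly dependent voters.

\section{Proof Sketch of the Main Theorem}
We first treat one conclusion $\Phi$ of arity $r\ge2$, with premise functions $f^1,\dots,f^r$, violated with probability at most $\delta$. The culture is as in Theorem~\ref{thm:main}.

\subsection{Xor Conclusions}
\begin{lemma}\label{lem:xor}
If $\Phi$ is a xor, there is a coalition $S$ such that each $f^l$ is $C\delta$-close to $\chi_S$ or to its negation.
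\end{lemma}
\noindent{\bf Technique}: After adding a parity, all influences of $f^l$ are small. We show that a quantity comparable to $V_R(f^l)$ is always either $O(\delta)$ or at least a constant. Adding voters to $R$ one at a time cannot cross this gap.

\subsection{Other Conclusions}
Fix thresholds $\theta_1,\dots,\theta_r$. A value $v$ is {\bf likely} for premise $l$ if $\Pr[f^l=v]>\theta_l$, and $l$ is {\bf live} if both values are likely. Let $Q\subseteq\bits^r$ be the subcube of likely values.

\begin{lemma}\label{lem:rigid}
There are constants $C_0$ and $\theta_0\le\alpha/4$ with the following property. Suppose that $\Phi$ is not a xor and is not constant on $Q$, that $0<\theta_l\le\theta_0$ for all $l$, and that
\[\kappa:=C_0^r\,\delta\Big/\prod_l\theta_l\le\tfrac14.\]
Then all premises are live, and there are basic functions $g^l$, compatible with $\Phi$, such that $d(f^l,g^l)\le2\kappa\theta_l$. If $\Phi=a_1\wedge\dots\wedge a_r$, they all equal one oligarchy. If $\Phi$ is not a conjunction, they all depend on the same single voter.
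\end{lemma}
\noindent{\bf Technique}: The conclusion column hides a voter's opinion on one premise whenever her other opinions already settle $\Phi$. So $f^l$ cannot use her vote, unless she is influential for some premise. An extension of the influence--ignorability inequality of \cite{N} then determines how the influential voters are used.

To prove Theorem~\ref{thm:main}(a), we round every premise that is not live to a constant and apply the two lemmas to the remaining conclusions. For (b), one false literal is enough to repair a conjunction, and we choose these literals at random.

\subsection{Extending to $\delta$-independence Results}\label{sec:DI}
As in \cite{N}, let $H^j(X^j)$ be the more probable value of $F(X)^j$ given $X^j$. Since $\min(p,1-p)\le2p(1-p)$, the independent mechanism $H$ satisfies $d(F,H)\le m\,DI(F)$, and so $IC(H)\le IC(F)+m\,DI(F)$. This holds in every culture. It gives Corollary~\ref{cor:main}, and it reduces Theorem~\ref{thm:dep} to independent mechanisms.

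\section{Summary and Future Work}
We determined the order of $\log(1/\delta)$ in Nehama's theorem, and extended the theorem to all truth-functional agendas and to weakly dependent voters. Several questions remain. If Theorem~\ref{thm:main}(a) is expressed through $IC$ alone, a factor $k^{1/w}$ separates it from Proposition~\ref{prop:lower}(a). We have not optimized the exponent in Theorem~\ref{thm:dep}, and we do not know what happens at $\beta=\beta_c$. The main question raised by Theorem~\ref{thm:neg}(b) is to characterize the agendas that are stable under all weakly dependent cultures.

\appendix
\section{Proofs -- General}
\subsection{Decomposition into Uniform Subcubes}
Let $\omega(t)=t\ln(e/t)$. On $[0,1]$ this function is increasing, concave and subadditive.

\begin{lemma}\label{lem:star}
Let $\mu$ be weakly dependent on $\Sigma^n$, where $\Sigma=\bits^\ell$. There is a random coalition $T$, coupled with $X\sim\mu$, with the following properties. Let $\rho$ be $X$ with the entries in $T$ replaced by stars. Given $\rho$, the entries $X_T$ are uniform. For a binary function $u$, let $v_R(\rho)$ be the value of $V_{R\cap T}$ for the restriction $u|_\rho$ under the uniform distribution, and let $s(R)=\E\,v_R$. Then
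\[
\text{(a)}\quad s(R)\le V_R(u)\le C\,s(R),\qquad\qquad
\text{(b)}\quad \omega(s(R))\le C\,\E\,\omega(v_R).
\]
\end{lemma}

\begin{proof}
Let $q=|\Sigma|\le1/\alpha$, and let $N[i]$ consist of $i$ and its neighbours.

\emph{Construction.} Give each voter a fair bit $\xi_i$. For each $\gamma\in\Sigma^{N[i]}$ also give her a bit $\xi_{i,\gamma}$ of mean
$\alpha/\big(2\mu(\gamma_i\mid\gamma_{N[i]\setminus i})\big)\in[\alpha/2,1/2]$.
All these bits are independent of each other and of $X$. Let $U$ be the set of $i$ such that $\xi_i=1$ and $\xi_{i'}=0$ for all neighbours $i'$. Let $T$ be the set of $i\in U$ with $\xi_{i,X_{N[i]}}=1$. No two voters of $U$ are adjacent. Hence, given $U$ and $X_{U^c}$, the pairs $(X_i,1_{i\in T})$ for $i\in U$ are independent, and $\Pr[X_i=a,\ i\in T]=\alpha/2$ for every $a$. So $X_T$ is uniform given $\rho$.

\emph{Functional inequalities.} Fix $R$ and condition on $X_{R^c}$. Let $\sigma$ be $X$ with only the entries in $T\cap R$ starred, and let $\pi$ be its law. Put
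\[
\mathcal D(\varphi)=\E\sum_{i:\,\sigma_i=*}\ \sum_{a\in\Sigma}\big(\varphi(\sigma^{i\leftarrow a})-\varphi(\sigma)\big)^2 .
\]
We claim that
\begin{equation}\label{eq:lsi}
\Var_\pi(\varphi)\le C\mathcal D(\varphi),\qquad \Ent_\pi(\varphi^2)\le C\mathcal D(\varphi).
\end{equation}
Call a string admissible if its stars are pairwise non-adjacent voters of $R$. If $\sigma$ is admissible and $\sigma_i=*$, then $\pi(\sigma)$ and $\pi(\sigma^{i\leftarrow a})$ are within a factor $C$ of each other. Indeed, to turn an outcome $(X,\xi)$ producing the first string into one producing the second, set $X_i=a$ and all $\xi_{i,\gamma}=0$. For the opposite direction, set $\xi_i$ and all $\xi_{i,\gamma}$ to $1$, set $\xi_{i'}=0$ at the neighbours of $i$, and set all $\xi_{i'',\gamma}=0$ at the unstarred voters $i''$ at distance two. Both maps change boundedly many variables, so by (W1) they change probabilities by a bounded factor and have bounded multiplicity.

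By (W3) and tensorization, $(X_R,\xi)$ satisfies a log-Sobolev inequality, and hence a Poincar\'e inequality, with constant $C$. Resampling $X_i$, or one of the bits of $i$, changes $\sigma$ only inside $N[i]$. This change can be made by boundedly many moves, each adding or removing one star, through admissible strings. First remove the stars in $N[i]$. Then, if $X_i$ changed, star $i$ and give it its new value. Finally add the new stars. All strings on this path have comparable probabilities, and each move lies on boundedly many paths. By Cauchy--Schwarz, the Dirichlet form of $\varphi$ as a function of $(X_R,\xi)$ is at most $C\mathcal D(\varphi)$. This proves \eqref{eq:lsi}.

\emph{Part (a).} We have $s(R)=\E\Var(u\mid\sigma)\le V_R(u)$, since $\sigma$ determines $X_{R^c}$. Now condition on $X_{R^c}$ and take $\varphi=\E[u\mid\sigma]$. Bessel's inequality on the subcube $\sigma$ gives $\mathcal D(\varphi)\le q\,\E\Var(u\mid\sigma)$. The upper bound follows from $\Var u=\E\Var(u\mid\sigma)+\Var\varphi$ and \eqref{eq:lsi}.

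\emph{Part (b).} Let $X,X'$ be independent uniform completions of $\rho$, and let $\mathcal A$ be the event $u(X)\ne u(X'_R,X_{R^c})$. Put $p(\rho)=\Pr[\mathcal A\mid\rho]=2v_R(\rho)$. If $p(\rho)>0$, let $\nu$ be the law of $(X_T,X'_T)$ given $\rho$ and $\mathcal A$, with marginals $\nu_i$ on $\Sigma^2$. Then $p(\rho^{i\leftarrow a})=q^2p(\rho)\nu_i(a,a)$. Relative entropy dominates squared Hellinger distance, and it is superadditive with respect to a product measure. Hence
\[
\sum_{i\in T}\sum_a\Big(\sqrt{p(\rho^{i\leftarrow a})}-\sqrt{p(\rho)}\Big)^2
\le q^2p\sum_{i\in T}D(\nu_i\|\mathrm{unif})\le q^2p\,D(\nu\|\mathrm{unif})=q^2p\ln\frac1p .
\]
If $p(\rho)=0$ the left side vanishes. By \eqref{eq:lsi} for the coalition of all voters, $\Ent(p)\le C\,\E[p\ln(1/p)]$. Therefore $\omega(\E p)\le(C+1)\E\,\omega(p)$, which gives (b).
\end{proof}

The number $v_R(\rho)$ is the Fourier weight of $u|_\rho$ on the characters that involve a voter of $R$. So $s$ is monotone and subadditive, and
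\begin{equation}\label{eq:step}
s(R\cup\{i\})\le s(R)+I_i(u).
\end{equation}
For the same reason, if $R$ is a random coalition that contains each $i\in U$ with probability at least $p$, then $p\,s(U)\le\E_R\,s(R)$. By (a),
\begin{equation}\label{eq:cover}
p\,V_U(u)\le C\,\E_R\,V_R(u).
\end{equation}
Inequality \eqref{eq:cover} is the variance form of the block factorization of \cite{CP,Blanca}.

\subsection{Restrictions to One or Two Voters}
Consider a conclusion $\Phi$ of arity $r\ge2$. Fixing all opinions outside a coalition $J$ turns each $f^l$ into a function $\phi^l$ on $\bits^J$. We call this restriction {\bf exact} if the conclusion is not violated for any value of $X_J$. The next lemma is a special case of the known classification of exact solutions \cite{DH,CFMMS}.

\begin{lemma}\label{lem:small}
Consider an exact restriction.
\begin{itemize}
\item[(a)] If $|J|=1$ and $\Phi\circ\phi$ is non-constant, then every $\phi^l$ is non-constant.
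\item[(b)] If $|J|=2$ and every $\phi^l$ depends on both voters, then $\Phi$ is a conjunction or a xor.
\end{itemize}
\end{lemma}
\begin{proof}
(a) A non-constant function of $\Phi$ is $\Phi$ or its negation, so it depends on all $r$ premises.

(b) Each $\phi^l$ is a xor or a conjunction of its two variables. Let $\mathcal C$ be the set of $a'\in\bits^r$ for which all the functions $\phi^l(\cdot,a'_l)$ are non-constant. It is a non-empty subcube. For $a'\in\mathcal C$ the function $a\mapsto\Phi(\phi(a,a'))$ is a translate of $\Phi$. For $a'\notin\mathcal C$ it is constant, by (a). By exactness this function is determined by $\Phi(a')$. So either $\mathcal C$ is a level set of $\Phi$, and $\Phi$ is a conjunction, or $\mathcal C=\bits^r$. In the second case all $\phi^l$ are xors. Then every translate of $\Phi$ is $\Phi$ or its negation, so $\Phi$ is a xor.
\end{proof}

\subsection{Basic Functions Are Far Apart}
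\begin{lemma}\label{lem:sep}
Let $x\in\bits^n$ satisfy (W1), and let $f$ take each value with probability at least $a>0$. At most one basic function is within distance $\alpha^2a/4$ of $f$.
\end{lemma}
\begin{proof}
Suppose that $g\ne g'$ are two such functions. Each takes each value with probability more than $a/2$. If both are parities up to negation, then $d(g,g')\ge\alpha$. If both are indicators of subcubes, or both are negations of such indicators, then one subcube has a constraint not implied by the other, and $d(g,g')>\alpha a/2$.

In the remaining case, after exchanging them or negating both, $g$ is the indicator of a subcube with at least two constraints, and $g'$ is a possibly negated parity or a negated indicator. Then some voter $i$ can always force $g'=1$. With probability at least $\alpha^2$ a voter other than $i$ violates a constraint of $g$ and $i$ forces $g'=1$. In all cases $d(g,g')>\alpha^2a/2$, a contradiction.
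\end{proof}

\section{Proofs -- Xor Conclusions}
The next lemma combines the Fourier analysis of the linearity test \cite{BCHKS} with a gap argument in the spirit of \cite{DDGKS}.

\begin{lemma}\label{lem:gap}
There is a constant $\tau_0>0$ with the following property. Let $x,y$ be independent weakly dependent strings. Let $H(x,y)$ be invariant under flipping $x_i$ and $y_i$ together, for each $i\in R$. If $\Pr[f(x)\oplus g(y)\ne H(x,y)]\le\delta$ and $I_i(f)\le\tau_0$ for all $i\in R$, then $V_R(f)\le C\delta$.
\end{lemma}
\begin{proof}
The pair $(x,y)$ is $(\alpha^2,2\Delta,2K)$-weakly dependent. Apply Lemma~\ref{lem:star} to it, with $u=f$. Fix $R'\subseteq R$ and $\rho$, and let $\delta_\rho$ be the error probability given $\rho$. For a uniform vector $t$ supported on $R'\cap T$, put $A(t)=\E[(-1)^{f(x)+f(x\oplus t)}\mid\rho]$, and define $B(t)$ from $g$ in the same way. The invariance of $H$ gives $\E_t[AB]\ge1-4\delta_\rho$. Hence $\E_tA^2\ge2\E_t|A|-1\ge1-8\delta_\rho$.

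As an autocorrelation, $A$ has non-negative Fourier coefficients, which sum to $A(0)=1$. Its mean is $1-4v$, where $v=v_{R'}(\rho)$. So $\E_tA^2\le(1-4v)^2+(4v)^2$, and $v(1-4v)\le\delta_\rho$. Thus $v\ge1/8$ or $v\le2\delta_\rho$. In both cases $\omega(v)\le4v+2\omega(\delta_\rho)$. Lemma~\ref{lem:star}(b) and concavity give
\[\omega(s(R'))\le C\big(s(R')+\omega(\delta)\big).\]
If $s(R')\le2\tau_0$ and $\tau_0$ is small, the term $Cs(R')$ is at most half the left side. Then $\omega(s(R'))\le C\omega(\delta)$, which implies $s(R')\le C_1\delta$ for a constant $C_1$.

We may assume $C_1\delta\le\tau_0$. Start from $s(\emptyset)=0$ and add the voters of $R$ one at a time. By \eqref{eq:step} each step leads to a value at most $2\tau_0$, and therefore at most $C_1\delta$. Lemma~\ref{lem:star}(a) completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:xor}]
We may assume that $\delta$ is small. Take $j\ne l$ and fix the other columns so that the conditional error is at most $\delta$. Then $f^j\oplus f^l$ is $\delta$-close to a function of $X^j\oplus X^l$. If $i$ is pivotal for exactly one of $f^j,f^l$, then some value of $(X^j_i,X^l_i)$ causes an error. So $I=I_i(f^j)$ and $I'=I_i(f^l)$ satisfy $I(1-I')+I'(1-I)\le\delta/\alpha^2$. Hence both are within $\delta/\alpha^2$ of $0$, or both are within $\delta/\alpha^2$ of $1$. The coalition $S=\{i:I_i(f^j)>1/2\}$ is therefore the same for all $j$. Apply Lemma~\ref{lem:gap} to $f^j\oplus\chi_S$ and $f^l\oplus\chi_S$, with $R$ the set of all voters.
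\end{proof}

\section{Proofs -- Other Conclusions and the Main Theorem}
\subsection{Lemma \ref{lem:rigid}}
\begin{proof}
Take $\theta_0=\min(\tau_0,\alpha/4)$, and take $C_0$ large enough for the estimates below. A point $b\in\bits^r$ is \emph{$j$-sensitive} if flipping $b_j$ changes $\Phi$. Let $W\neq\emptyset$ be the set of premises on which $\Phi|_Q$ depends; they are live. Put
\[J=\{i:\ I_i(f^j)\ge\theta_j/2\text{ for some }j\in W\}.\]
Note that if $l$ is not live, then $I_i(f^l)\le\theta_l/\alpha\le1/4$ for all $i$.

\emph{Step 1: $V_{J^c}(f^j)\le\kappa\theta_j/2$ for every $j\in W$.}
Suppose first that some point $z$ is not $j$-sensitive. Choose a $j$-sensitive $b\in Q$. Let $\mathcal B$ be the event that $f^l=b_l$ for all $l\ne j$ that lie in $W$ or are not live. Then $\Pr[\mathcal B]\ge\prod_{l\ne j}\theta_l$, and on $\mathcal B$ the value $\Phi(f^1,\dots,f^r)$ is $f^j$ up to a fixed negation. Let $R$ be the set of voters whose opinion is not $j$-sensitive. Both $\mathcal B$ and $R$ are determined by the columns other than $X^j$, and the conclusion column ignores $X^j_R$. Hence
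\[\E[V_R(f^j)\mid\mathcal B]\le\delta/\Pr[\mathcal B].\]
If $i\notin J$ and $l$ is constrained by $\mathcal B$, then $I_i(f^l)\le\frac12\Pr[f^l=b_l]$. The event that $f^l=b_l$ and $i$ is not pivotal does not involve $X_i^l$, so (W1) gives $\Pr[X_i^l=z_l\mid f^l=b_l]\ge\alpha/2$. The columns are independent, so $\Pr[i\in R\mid\mathcal B]\ge(\alpha/2)^r$. Now \eqref{eq:cover} gives the claim.

Otherwise $\Phi=a_j\oplus\Psi$, where $\Psi$ depends on all the other premises. Choose $l\ne j$ and condition on all columns except $X^j$ and $X^l$. Let $R$ be the set of $i\notin J$ at whose opinion $\Psi$ is $l$-sensitive; it is determined by the fixed columns. For $i\in R$, flipping both $X^j_i$ and $X^l_i$ preserves the conclusion column. Lemma~\ref{lem:gap} and averaging give $\E\,V_R(f^j)\le C\delta$. Each $i\notin J$ lies in $R$ with probability at least $\alpha^r$, so \eqref{eq:cover} again gives the claim.

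Thus each $f^j$ with $j\in W$ is $\kappa\theta_j$-close to a function of $X^j_J$. Since $j$ is live, $J\ne\emptyset$.

\emph{Step 2: voters of $J$ are influential for all premises.}
If $j\ne l$ and $b$ is $j$-sensitive, then
\begin{equation}\label{eq:ign}
I_i(f^j)\cdot P_i^{b_l}(f^l)\cdot\prod_{t\ne j,l}\Pr[f^t=b_t]\le\alpha^{-r}\delta .
\end{equation}
Indeed, the left side is the probability of an event on which the restriction to voter $i$ has $\Phi\circ\phi$ non-constant and $\phi^l$ constant. By Lemma~\ref{lem:small}(a) such a restriction is not exact, so its conditional error is at least $\alpha^r$.

Take $i\in J$, a premise $j\in W$ with $I_i(f^j)\ge\theta_j/2$, and a $j$-sensitive $b\in Q$. For each $l\ne j$, \eqref{eq:ign} gives $P_i^{b_l}(f^l)\le\kappa\theta_l$, so $I_i(f^l)>\frac12\Pr[f^l=b_l]$. This is impossible if $l$ is not live. So all premises are live, $Q=\bits^r$, and $W$ contains every premise. Moreover $I_i(f^l)\ge\theta_l/2$ for all $l$ and all $i\in J$.

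For each $l$, let $v_l$ be the $l$th coordinate of some point that is $j$-sensitive for some $j\ne l$. By \eqref{eq:ign}, $P_i^{v_l}(f^l)\le\kappa\theta_l$ for all $i\in J$.

\emph{Step 3: conjunctions.}
After renaming values, $\Phi=a_1\wedge\dots\wedge a_r$. Fix $j\ne l$. Suppose that $f^t=1$ for all $t\ne j$, and that $X_i^l=0$ for some $i\in J$. Then the conclusion column ignores $X_i^j$, so the error probability over $X^j$ is at least $\alpha\theta_j/2$. Hence
\[\Pr[f^l=1\text{ and }X_J^l\ne\bar1]\le\kappa\theta_l .\]
By Step 1, $f^l$ is $\kappa\theta_l$-close to a function of $X^l_J$. That function equals $1$ at $\bar1$, since otherwise $\Pr[f^l=1]\le2\kappa\theta_l<\theta_l$. So $f^l$ is $2\kappa\theta_l$-close to the oligarchy of $J$.

\emph{Step 4: the remaining conclusions.}
Suppose that $J$ contains two voters. For each $l$, with probability at least $\theta_l-2\kappa\theta_l\ge\theta_l/2$ we have $f^l=v_l$ and both are pivotal. When this happens for all $l$, the restriction to these two voters is not exact, by Lemma~\ref{lem:small}(b). Then $\delta\ge\alpha^{2r}\prod_l(\theta_l/2)$, contrary to $\kappa\le1/4$.

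So $J=\{i\}$, and each $f^l$ is $\kappa\theta_l$-close to a non-constant function $g^l$ of $X_i^l$. The restriction of $f^l$ to $i$ equals $g^l$ with probability at least $1-\kappa\theta_l/\alpha\ge1/2$. If the $g^l$ were not compatible with $\Phi$, we would have $\delta\ge(\alpha/2)^r$, again contrary to $\kappa\le1/4$.
\end{proof}

\subsection{Theorem \ref{thm:main}}\label{sec:assembly}
Let $\delta>0$ be any upper bound on $IC_*(F)$, and put $\theta=C_2\delta^{1/w}$ with $C_2$ a large constant. We may assume $e\theta\le\theta_0$, since otherwise the bounds are trivial (in (b) this uses $w\le m$, which is the case considered there). Write $a_j=\min_v\Pr[f^j=v]$. To {\bf freeze} premise $j$ is to take for $g^j$ the more probable constant, at cost $d(f^j,g^j)=a_j$.

\begin{proof}[Proof of (a)]
Freeze every $j$ with $a_j\le\theta$. Call a conclusion \emph{active} if it has arity at least two and is not made constant by the frozen values. We claim:
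\begin{quote}
$(*)$ An active conclusion has no frozen premise, and it has compatible basic functions $g^l$ with $d(f^l,g^l)\le\alpha^2\theta/4$.
\end{quote}
If the conclusion is not a xor, this is Lemma~\ref{lem:rigid} with all $\theta_l=\theta$, because $\kappa\le(C_0/C_2)^w$. For a xor use Lemma~\ref{lem:xor}. Some premise has $a_l>\theta>C\delta$, so $S\ne\emptyset$, and then all its premises have $a_l\ge\alpha-C\delta>\theta$.

By Lemma~\ref{lem:sep}, active conclusions that share a premise propose the same function for it. Use the proposed functions, and put $g^j=f^j$ for the remaining unfrozen premises. The result is compatible with all conclusions, and \eqref{eq:dist} gives $d(F,G)\le IC(F)+k\theta$.
\end{proof}

\begin{proof}[Proof of (b)]
For $w=1$ this follows from (a). We treat $2\le w\le m$ first, adapting Alon's random choice of a transversal \cite{Alon}. Put $\lambda_j=\max(0,\ln(e\theta/a_j))$, so that $a_j\lambda_j\le\theta$. For a conjunction of arity $r\ge2$, let $p_l$ be the probability that the aggregated $l$th literal is true. Call the conjunction \emph{light} if $\sum_{l:\,p_l<e\theta}\lambda_l\ge w$.

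Freeze each premise $j$ independently with probability $1-w^{-\lambda_j/w}\le\lambda_j\ln w/w$. A light conjunction receives no false literal with probability at most $1/w$. When this happens, freeze one of its premises with $p_l<e\theta$. Also freeze every $j$ with $a_j\le\theta/w$. For some outcome the total cost is at most
\[\frac{k\theta\ln w+em\theta+k\theta}{w}.\]
All light conjunctions are now constant, and all frozen premises have $a_j<e\theta$.

Consider a conjunction that is not light and has an unfrozen premise $l_0$. It satisfies $\prod_l\min(p_l,e\theta)\ge(e\theta)^re^{-w}\ge\theta^w$. Take $\theta_{l_0}=\theta/w$, and $\theta_l=\frac12\min(p_l,e\theta)$ for $l\ne l_0$. Every literal is likely to be true and $l_0$ is live, so $\Phi$ is not constant on $Q$. Also $\kappa\le ew(2C_0/C_2)^w\le\alpha^2/(8w)$. Lemma~\ref{lem:rigid} gives compatible basic functions with
\begin{equation}\label{eq:cheap}
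d(f^l,g^l)\le\min(\alpha^2a_l/4,\ \theta/w).
\end{equation}
Each aggregated literal is close to a non-constant oligarchy, so it is false with probability more than $e\theta$. Therefore, if one of these premises is frozen, its literal is frozen to false and the conjunction is constant.

For a xor, Lemma~\ref{lem:xor} gives distances $C\delta\le\alpha^2\theta/(4w)$. If $S=\emptyset$, all its premises are frozen. Otherwise none is, and \eqref{eq:cheap} holds. We finish as in (a), at an additional cost of $k\theta/w$.

Finally let $w>m$. If $e\theta\le\theta_0$, the argument above applies unchanged. Otherwise run its first stage with $e\theta$ replaced by $1$, as follows. Here $\delta^{1/w}\ge c$, so we need a distance of at most $IC(F)+Cm\ln(2w)/w$. If $IC(F)\le(m/w)^m$, the case $w=m$ gives this. For larger values of $IC(F)$ the bound in (b) is not asserted: as in Corollary~\ref{cor:main}, the arity parameter in Theorem~\ref{thm:main}(b) is taken in the range $1\le w\le m$, which contains every possible arity.
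\end{proof}

\section{Proofs -- Dependent Premises}
In this appendix $\mu$ is weakly dependent on $(\bits^k)^n$. By (W1), $k\le\log_2(1/\alpha)$ is a constant. The first lemma replaces the independence of the columns. For independent voters it follows from reverse hypercontractivity \cite{MOS}.

\begin{lemma}\label{lem:hit}
Let $t\le1/2$. If events depend on distinct premise columns and each has probability at least $t$, then their intersection has probability at least $t^C$.
\end{lemma}
\begin{proof}
We use Herbst's argument \cite[Chapter 5]{Ledoux}. Under the inequality in (W3), if
$\sum_i\max_{X'_i}(Z(X)-Z(X'_i,X_{-i}))^2\le L^2$ for all $X$,
then $\E e^{\lambda(Z-\E Z)}\le e^{CL^2\lambda^2}$ for all real $\lambda$.

Split the columns into two groups, $X=(x,y)$. Let $\mathcal A$ depend on $x$ and have probability $a$, and let $\mathcal B$ depend on $y$ and have probability $b$. By induction it suffices to prove $\mu(\mathcal A\cap\mathcal B)\ge(ab/2)^C$.

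Put $S(y)=-\ln\mu(\mathcal A\mid y)$ and fix $y$. For $y'$ differing from $y$ at one voter $i$, let $r_{y'}(x)=\mu(x\mid y')/\mu(x\mid y)$. This function takes values in $[\alpha^2,\alpha^{-2}]$, depends only on $x_{N[i]}$, and has mean $1$ given $y$. Put
\[z_{y'}=\E[r_{y'}\mid y,\mathcal A]-1=e^{S(y)-S(y')}-1,\qquad Z=\sum_{y'}z_{y'}r_{y'} .\]
Herbst's bound applies to $Z$ under $\mu(\cdot\mid y)$ with $L\le C\|z\|_2$. Together with Jensen's inequality it gives
\[\|z\|_2^2=\E[Z\mid y,\mathcal A]-\E[Z\mid y]\le C\|z\|_2\sqrt{S(y)} .\]
Hence $\sum_{y'}(S(y)-S(y'))^2\le C\|z\|_2^2\le CS(y)$. So Herbst's bound applies to $\sqrt S$ under $\mu$, with $L\le C$.

Since $\E e^{-S}=a$, we have $S\le\ln(2/a)$ with probability at least $a/2$. Concentration of $\sqrt S$ now gives $S\le C\ln(4/ab)$ outside an event of probability $b/2$. Therefore $\mu(\mathcal A\cap\mathcal B)=\E[1_{\mathcal B}e^{-S}]\ge(ab/2)^C$.
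\end{proof}

Fix a conclusion $\Phi$ of arity $r\ge2$ that is violated with probability at most $\delta$, and put $u=\Phi(f^1,\dots,f^r)$.

\begin{lemma}\label{lem:inf}
If $I_i(u)\le\tau$ for all $i\in U$, and $\delta\le\tau^{2k}$, then $V_U(u)\le C\tau^c$.
\end{lemma}
\begin{proof}
We may assume that $\tau$ is small. Apply Lemma~\ref{lem:star}. Given $\rho$, the voters of $T$ follow the impartial culture; let $\delta_\rho$ be the conditional error. By the proof of Theorem~\ref{thm:main}(a), $u|_\rho$ is at distance $\varepsilon_\rho\le C\delta_\rho^{1/k}$ from a function $u^*$ that is, up to negation, a parity of bits, a function of one voter, or the indicator of a subcube. By concavity $\E\varepsilon_\rho\le C\tau^2$.

Using \eqref{eq:step}, split $U$ greedily into blocks $R_1,\dots,R_M$ with all $s(R_t)\le2\tau$, and $s(R_t)\ge\tau$ for $t<M$. Put $S=\sum_ts(R_t)\ge s(U)$. By Lemma~\ref{lem:star}(a) it suffices to bound $S$. We may assume $S\ge\tau$, and then $M\tau\le2S$.

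Let $v_t^*$ be the analogue of $v_{R_t}$ for $u^*$, so that $|v_{R_t}-v_t^*|\le\varepsilon_\rho$. For every $L\ge1$,
\[\sum_t\omega(v_t^*)\le CL\sum_tv_t^*+C2^{-L/2}.\]
Indeed, for a parity or a function of one voter, every non-zero $v_t^*$ is at least $c$. For a subcube with $h$ constraints, at most $h$ of the $v^*_t$ are non-zero, and these lie in $[2^{-h-1},2^{-h}]$. The first term covers $h\le L$ and the second covers $h>L$.

We also have $\omega(v_{R_t})\le\omega(v_t^*)+\omega(\varepsilon_\rho)$ and $M\,\E\,\omega(\varepsilon_\rho)\le CM\tau\le CS$. Summing Lemma~\ref{lem:star}(b) over the blocks gives
\[S\ln\frac1{2\tau}\le C_3\big(LS+2^{-L/2}\big)\]
for a constant $C_3$. The choice $L=\ln(1/2\tau)/(2C_3)$ yields $S\le C\tau^c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dep}]
By Section~\ref{sec:DI} we may assume that $F$ is independent, with $IC(F)\le\delta$ and $\delta>0$ small. For a large constant $A$, define $\theta,\tau,\zeta$ by
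\[\tau=\theta^A,\qquad\zeta=\tau^A,\qquad\delta=\zeta^A .\]
Freeze the premises with $a_j\le\theta$. It suffices to prove $(*)$, since the rest of the proof of Theorem~\ref{thm:main}(a) uses only (W1).

Fix an active conclusion. By Lemma~\ref{lem:hit}, $u$ takes each value with probability at least $\theta^C$. We will find compatible basic $g^l$ with $d(f^l,g^l)\le\theta^2$. A restriction to a coalition $J$ fails to be exact with probability at most $\delta\alpha^{-|J|}$.

\emph{Xor conclusions.} If $I_i(f^j)\ge\zeta$ and $I_i(f^l)\le1-\zeta$ for some $j\ne l$, then Lemmas~\ref{lem:hit} and~\ref{lem:small}(a) give $\delta\ge\alpha\zeta^C$, which is false. So for each voter either all $r$ influences are below $\zeta$, or all exceed $1-\zeta$. Let $S$ be the set of voters of the second kind. Add $\chi_S$ to all $f^l$, and modify the conclusion function so that the error is unchanged. The new $u$ has all influences at most $k\zeta\le\tau$, so its variance is at most $C\tau^c$ by Lemma~\ref{lem:inf}. By Lemma~\ref{lem:hit}, each $f^l\oplus\chi_S$ is then $\theta^2$-close to a constant. Some premise is not frozen, so $S\ne\emptyset$, and no premise is frozen.

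\emph{Influential voters.} Now let $\Phi$ not be a xor, and put $J=\{i:I_i(u)>\tau\}$. By Lemma~\ref{lem:inf}, $u$ is $C\tau^c$-close to a function $\psi(X_J)$, which must be non-constant. By (W1),
\begin{equation}\label{eq:psi}
\Pr[\text{the restriction of $u$ to $J$ is not $\psi$}]\le C\tau^c\alpha^{-|J|}.
\end{equation}
For $i\in J$, Lemma~\ref{lem:small}(a) gives $I_i(f^l)\ge\tau-\delta/\alpha\ge\tau/2$ for all $l$. In particular each $f^l$ takes each value with probability at least $\alpha\tau/2$.

\emph{Conjunctions.} Rename values so that $\Phi=a_1\wedge\dots\wedge a_r$. For $i\in J$ we have $\Pr[f^l=1,\ X_i^l=0]<\zeta$. Otherwise take $j\ne l$. By Lemma~\ref{lem:hit}, with probability at least $\zeta^C$ this event occurs, $i$ is pivotal for $f^j$, and all other $f^t$ equal $1$. The restriction to $i$ is then not exact, contradicting $\delta=\zeta^A$.

As $\Phi$ is active, $\Pr[f^l=1]>\theta$. So $\theta\le|J'|\zeta+(1-\alpha)^{|J'|}$ for every $J'\subseteq J$. This fails for $|J'|=\lceil\alpha^{-1}\ln(2/\theta)\rceil$, so $J$ is smaller than that, and $\alpha^{-|J|}\le\theta^{-C}$. Except with probability $r|J|\zeta\theta^{-C}$, the restriction of every $f^l$ to $J$ is therefore zero or the oligarchy of $J$. When also the restriction of $u$ is $\psi$, none of them is zero. By \eqref{eq:psi}, each $f^l$ is $\theta^2$-close to this oligarchy. In particular $\Pr[f^l=0]\ge\alpha-\theta^2$, so no premise is frozen.

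\emph{The remaining conclusions.} Define $v_l$ as in Step 2 of the proof of Lemma~\ref{lem:rigid}. Applying Lemma~\ref{lem:hit} to the events in \eqref{eq:ign} gives $P_i^{v_l}(f^l)<\zeta$ for $i\in J$. If $J$ contained two voters, then for each $l$ both would be pivotal for $f^l$ with probability at least $\alpha\tau/2-2\zeta\ge\zeta$. Lemmas~\ref{lem:hit} and~\ref{lem:small}(b) would give $\delta\ge\alpha^2\zeta^C$. Hence $J=\{i\}$.

Call a function of one bit \emph{frequent} for $l$ if the restriction of $f^l$ to $i$ equals it with probability at least $\theta^3$. By Lemma~\ref{lem:hit} and \eqref{eq:psi}, every tuple $\phi$ of frequent functions occurs in an exact restriction with $\Phi\circ\phi=\psi$. So frequent functions are non-constant, and each such tuple is compatible with $\Phi$. Since $\Phi$ depends on premise $l$, the identity and the negation cannot both be frequent for $l$. Thus $f^l$ is $3\theta^3$-close to its unique frequent function, and no premise is frozen.
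\end{proof}

\section{Proofs -- Lower Bounds and Counterexamples}
We use the following characterization (see \cite{N}). Premise functions are compatible with $a_1\wedge\dots\wedge a_r$, $r\ge2$, exactly when one of them is identically zero or all are the same oligarchy.

\subsection{Proposition \ref{prop:lower}}
\begin{proof}
In both parts let the $f^j$ be oligarchies of disjoint coalitions of size $\log_2(1/a)$, where $a\le1/2$, and let all conclusions be rejected always. A conjunction of arity $w$ is violated with probability $a^w$. Given an exact $G$, call premise $j$ \emph{far} if $d(f^j,g^j)\ge a/2$. A premise with $g^j\equiv0$ is far. The $f^j$ are at distance at least $a$ from each other, so among premises with the same $g^j$ all but one are far. If $N$ premises are far, then $d(F,G)\ge1-e^{-Na/2}$, by independence.

(a) Form $\lfloor k/2w\rfloor$ disjoint groups of $2w$ premises. The conclusions are the conjunctions of all $w$-subsets of each group. In a group, either more than $w$ of the $g^j$ are zero, or all the non-zero ones are equal. Either way at least $w$ premises of the group are far. So $N\ge k/4$ and $d(F,G)\ge ka/10$. There are at most $k4^w$ conclusions.

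(b) Let $\ell\ge3$ be maximal with $2(2^\ell-1)\le m$. Index premises by the non-zero vectors of $\mathbb F_2^\ell$, take one conjunction for each affine hyperplane not containing $0$, and pad with unused premises. The arity is $2^{\ell-1}>m/8$. Fewer than $\ell$ vectors cannot meet all these hyperplanes. So either at least $\ell$ of the $g^j$ are zero, or some $2^{\ell-1}\ge\ell+1$ of them are equal. Hence $N\ge\ell$. Choose $a\in[4\epsilon/\ell,8\epsilon/\ell]$. Then $d(F,G)\ge1-e^{-2\epsilon}\ge\epsilon$ and $IC(F)\le m\,a^{m/8}$.
\end{proof}

\subsection{Theorem \ref{thm:neg}(a)}
\begin{proof}
As the box grows, the Ising model converges to a translation-invariant Gibbs state that is symmetric under negation. By \cite{Bod,Raoufi} this state is $\frac12(\mu^++\mu^-)$. The states $\mu^\pm$ are mixing under translations, and for $\beta>\beta_c$ their densities satisfy $p_-<\frac12<p_+$. Fix a large central sub-box, and take the whole box much larger. With probability close to $1$, the densities of $x$, $y$ and $x\wedge y$ in the sub-box are close to $p_s$, $p_t$ and $p_sp_t$ for some signs $s,t$.

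Decide each premise by majority in the sub-box. Accept the conclusion if its density there exceeds $\frac12(p_+p_-+p_+^2)$. Then $IC=o(1)$. The majority is balanced up to $o(1)$ and has all influences $o(1)$. So it is $(\frac12-o(1))$-far from both constants. For any voter $i$, by (W1), it accepts while $x_i=0$ with probability at least $\alpha/2-o(1)$. So it is also far from every non-constant oligarchy.
\end{proof}

\subsection{Theorem \ref{thm:neg}(b)}
The agenda will force a certain disagreement to travel from the root of a tree to a leaf. The culture makes this very unlikely, but no single column can detect the disagreement.

\begin{proof}
\emph{The culture.} Take the complete $5$-ary tree of depth $L$. Each edge carries four voters, labelled by $(a,b)\in\bits^2$. Vertices of even depth own issues $1,2$, and vertices of odd depth own issues $3,4$. The \emph{state} of a vertex consists of the opinions, on its own two issues, of all voters on its edges. Thus the four bits of a voter are split between the two ends of her edge, and the agenda says that the two ends do not both read $11$.

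For $s,t\in\bits$, define the state $[s,t]$ as follows. At a voter $(a,b)$ on an edge to a child it reads $(1_{s=a},1_{t\ne a})$. At a voter $(a,b)$ on the edge to the parent it reads $(1_{s=b},1_{t=b})$. So the bits of the first issue form a \emph{codeword} for $s$, and those of the second issue form a codeword for $t$. Note that
\begin{equation}\label{eq:trap}
\text{a vertex in state $[s,t]$ with $s\ne t$ cannot have a child in state $[s',s']$,}
\end{equation}
since the voter $(s,s')$ would hold $1111$.

Let $N(\sigma)$ be the number of voters on child edges at which the state $\sigma$ reads $11$. Call $\sigma$ \emph{excited} if $N(\sigma)>0$. Put $p=10^{-3}$, and let $\eta>0$ be a sufficiently small absolute constant. The states $[0,0]$ and $[1,1]$ get weight $1$, and the all-zero state gets weight $p$; none of the three is excited. Every other state gets weight $\eta^{1+N(\sigma)}$. Let $\mu$ on $\X^n$ be proportional to the product of the weights. Conditions (W1) and (W2) hold with absolute constants.

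Changing a bit from $1$ to $0$ keeps the profile in $\X^n$. If this destroys a $11$ at the parent end of an edge, it multiplies the weight by at least $1/\eta$. Therefore, under any conditioning on bits:
\begin{quote}
$(\dagger)$ Given the states of all other vertices, a vertex reads $11$ at a given voter of a child edge with probability at most $\eta$, unless the conditioning fixes both of these bits to $1$.
\end{quote}
In particular, under $\mu$ a vertex is excited with probability at most $20\eta$, given all other states.

\emph{Condition (W3).} We use the following theorem (\cite{CLV}; \cite[Theorem 1.7]{Blanca}). Consider a nearest-neighbour spin system on a graph of bounded degree. Suppose that under every pinning of vertices its support is connected by single-vertex changes, its non-zero marginals are bounded below, and the total-variation influences of any one vertex on all the others have a bounded sum. Then $\Ent(\varphi^2)\le O(1)\sum_v\E\,\Ent_v(\varphi^2)$, where $\Ent_v$ is the entropy given all vertices but $v$.

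Condition on any set of bits; pinning further vertices is again such a conditioning. The states form a nearest-neighbour system on the tree. Its support is closed under setting free bits to $0$, which gives the first two hypotheses. Call an edge \emph{closed} if its parent end reads $11$ only where the conditioning forces it. By $(\dagger)$ an edge is closed with probability at least $1-4\eta$, given the states of any vertices other than its ends. Given that it is closed, the two sides of the tree are independent. The states along a path form a Markov chain, so every three steps contract total variation by a factor $4\eta$. The sum of influences is thus at most $\sum_{h\ge1}6\cdot5^{h-1}(4\eta)^{\lfloor h/3\rfloor}=O(1)$.

The theorem therefore applies. The conditional law of one vertex has boundedly many atoms, each of probability $\Omega(1)$, connected by changes of single bits. So $\E\,\Ent_v(\varphi^2)\le O(1)\sum_i\E\Var(\varphi\mid X_{-i})$, with $i$ ranging over the voters at $v$. Summing over $v$ gives (W3), with $K$ independent of $L$.

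\emph{The mechanism.} Working up from the leaves, call a vertex \emph{$j$-bad} if it owns issue $j$ and its bits on that issue are not a codeword, or if at least two of its children are $j$-bad. This depends only on $X^j$. Let $f^j=1$ when the root is not $j$-bad, with two extra requirements: for $j=1$ the root's codeword must encode $0$, and for $j=2$ it must encode $1$.

Suppose that all four $f^j$ equal $1$. A non-leaf vertex that is bad for no issue has a child that is bad for no issue, since each issue excludes at most one of its five children. So there is a path from the root to a leaf on which every state has the form $[s,t]$. The root is in state $[0,1]$. By \eqref{eq:trap}, $s\ne t$ all along the path, so its $L$ non-leaf vertices are excited. Hence
\[IC(F)\le5^L(20\eta)^L\longrightarrow0 .\]

We also need that the root is $j$-bad with probability at most $2p$. A vertex that is the root, or whose parent is in a given non-excited state, is in state $[0,0]$ or $[1,1]$ with probability at least $1-p$. Given its state, the subtrees of its children are independent. By induction on the height, such a vertex is $j$-bad with probability at most $p+\binom52(2p)^2\le2p$.

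\emph{Distance from exact mechanisms.} We construct a distribution $\nu$ on $\X^n$ under which each single column has the same law as under $\mu$.

Let $v$ own issue $j$. Under $\mu$, condition on the bits of column $j$ at any set of other vertices. The parent of $v$ holds no bits of this column, so it is excited with conditional probability at most $20\eta$. Hence the conditional law of the bits of column $j$ at $v$ is within $O(\eta)$ of the law that gives mass $1/(2+p)$ to each codeword and mass $p/(2+p)$ to the zero word.

Since $\eta$ is much smaller than $p$, the two such laws for the two issues of $v$ can be coupled so that either the state is $[0,1]$ or $[1,0]$, or one of the two words is zero. To do so, match opposite codewords as far as possible, and match the remaining non-zero words, of total mass $O(\eta)$, with the zero word. The state $[0,1]$ then has probability at least $0.49$.

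Generate columns $1,2$ vertex by vertex with these couplings, each column following its own conditional law given its own past. Generate columns $3,4$ in the same way. This defines $\nu$. No vertex reads $11$ on the edge to its parent, so $\nu$ is supported on $\X^n$. Moreover,
\[\nu(f^1=f^2=f^3=f^4=1)\ge0.49-4\cdot2p>0.4 .\]
An exact mechanism $G=\langle g^1,\dots,g^4\rangle$ never outputs $1111$ on $\X^n$. Hence
\[\sum_j\mu(f^j\ne g^j)=\sum_j\nu(f^j\ne g^j)>0.4,\]
and $d(F,G)>1/10$.
\end{proof}

\end{document}
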